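\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\FR}{\mathfrak I_0}
\newcommand{\tH}{\tilde H}
\newcommand{\tS}{\tilde\Sigma}
\newcommand{\bt}{\mathbf t}
\newcommand{\bq}{\mathbf q}
\newcommand{\Sc}{S^{\mathrm{comp}}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Geodesic beam estimates via two commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
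We give a short proof of the geodesic beam estimates of Canzani and Galkowski. These bound the value of an eigenfunction at a point, or the average of a quasimode over a submanifold, first by its $L^2$ mass on thin tubes and then by the looping times of the tubes. We obtain the first bound by commuting the operator with the indicator function of a half-space, and the second by commuting it with a weighted time average of a cutoff. The only microlocal tool is the symbolic calculus. The proof covers general operators and all codimensions, reaches the same Ehrenfest time, and frees the second bound from the restriction to good covers.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a compact Riemannian manifold without boundary, and let $\phi_h$ be a Laplace eigenfunction of frequency $h^{-1}$:
\begin{equation}\label{e:eig}
(-h^2\Delta_g-1)\phi_h=0,\qquad \|\phi_h\|_{L^2(M)}=1 .
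\end{equation}
The size of $\phi_h$ at a point $x$ is governed by the geodesics through $x$. Canzani and Galkowski \cite{CG21} made this quantitative by cutting $\phi_h$ into \emph{geodesic beams}, pieces microlocalized to thin tubes around those geodesics. Their main theorem bounds $\phi_h(x)$ by the $L^2$ norms of the beams, and a companion theorem turns this into a bound involving only the geodesic flow. The purpose of this article is to give a short proof of both. They are used in the following problems.\smallskip

{\bf $L^\infty$ norms:} The bound $\|\phi_h\|_{L^\infty}=O(h^{\frac{1-n}{2}})$ of \cite{Ho68} is attained on the round sphere. It improves by a factor $o(1)$ where almost no geodesic loops \cite{SZ02}, and by $(\log h^{-1})^{-1/2}$ in non-positive curvature \cite{Be77}. Geodesic beams give logarithmic gains from the dynamics near $S^*_xM$ alone.\smallskip

{\bf Averages:} Over a submanifold of codimension $k$, the integral of $\phi_h$ is $O(h^{\frac{1-k}{2}})$ \cite{Ze92}. Logarithmic gains in many geometries are derived from the beam estimates in \cite{CGa}.\smallskip

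{\bf $L^p$ norms and Weyl laws:} The same estimates underlie the improvements in \cite{CGb,CGc}.

\subsection{Main results: Bounds by mass and by looping times}\label{s:main}

Fix $x\in M$. Let $\Sigma=S^*_xM$, let $\varphi_t=\exp(tH_{|\xi|_g})$, and let $d$ be the Sasaki distance on $T^*M$. Let $\mc L\subset T^*M$ be a hypersurface that contains $\Sigma$ and is orthogonal to the flow along $\Sigma$ (see \S\ref{s:general} for other choices). The tube around $A\subset\Sigma$ is
\begin{equation}\label{e:tube}
\Lambda^\tau_A(r):=\{\varphi_t(q):\ |t|\le\tau+r,\ q\in\mc L,\ d(q,A)<r\}.
\end{equation}
A \emph{$(\tau,R)$-cover} is a finite family of tubes $\Lambda^\tau_{\rho_j}(R)$, $\rho_j\in\Sigma$, whose union contains $\Lambda^\tau_\Sigma(R/2)$. An associated \emph{$\delta$-partition} is a family of symbols $0\le\chi_j\le1$ with
\[
\supp\chi_j\subset\Lambda^\tau_{\rho_j}(R),\qquad \sum_j\chi_j\ge1\ \text{ on }\Lambda^{\tau/2}_\Sigma(R/2),
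\]
which is bounded in $S_\delta$ in the sense that all its partial sums are (see Remark~\ref{r:conv}). Here $R=R(h)$. We write $\|\cdot\|$ for the $L^2$ norm and $\Op$ for semiclassical quantization.

\begin{theorem}[{\cite[Theorem 1]{CG21}}]\label{t:1}
There are $\tau_0,R_0>0$ depending on $(M,g)$, and $C_n$ depending only on $n$, with the following property. Let $0<\tau\le\tau_0$, $0<\delta<\frac12$, $8h^\delta\le R\le R_0$, and let $\{\chi_j\}$ be a $\delta$-partition associated to a $(\tau,R)$-cover. Then for every $N$, solutions of \eqref{e:eig} satisfy
\[
\|\phi_h\|_{L^\infty(B(x,h^\delta))}\le C_n\tau^{-\frac12}h^{\frac{1-n}2}R^{\frac{n-1}2}\sum_j\|\Op(\chi_j)\phi_h\|+C_Nh^N .
\]
\end{theorem}

A set $A$ is \emph{$[t,T]$ non-self looping} if $\varphi_s(A)\cap A=\emptyset$ for $t\le s\le T$, or equivalently for $-T\le s\le -t$. With $p=|\xi|_g-1$, set
\begin{equation}\label{e:Te}
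\Lambda_{\max}:=\limsup_{|t|\to\infty}\frac1{|t|}\log\sup_{|p|\le1/2}\|d\varphi_t\|,\qquad T_e(h):=\frac{\log h^{-1}}{2\Lambda_{\max}} .
\end{equation}
If $\Lambda_{\max}=0$, it is replaced by any positive number. Fix $0\le\alpha<1-2\limsup_{h\to0}\frac{\log R(h)}{\log h}$. We consider finitely many sets of indices $\mc G_\ell$ such that
\begin{equation}\label{e:good}
\bigcup_{j\in\mc G_\ell}\Lambda^\tau_{\rho_j}(R)\ \text{ is $[t_\ell,T_\ell]$ non-self looping},\qquad 0<t_\ell\le T_\ell\le2\alpha T_e(h).
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem 2]{CG21}}]\label{t:2}
Let $\tau,\delta,R$ be as in Theorem~\ref{t:1}. Suppose that the indices of a $(\tau,R)$-cover are split into a set $\mc B$ and sets $\mc G_\ell$ satisfying \eqref{e:good}. Then for every $N$, solutions of \eqref{e:eig} satisfy
\[
\|\phi_h\|_{L^\infty(B(x,h^\delta))}\le C_n\tau^{-\frac12}h^{\frac{1-n}2}R^{\frac{n-1}2}\Big(|\mc B|^{\frac12}+\sum_\ell\Big(\frac{|\mc G_\ell|t_\ell}{T_\ell}\Big)^{\frac12}\Big)+C_Nh^N .
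\]
\end{theorem}

In \cite{CG21} the cover is also required to be \emph{good}, that is, to split into $\mathfrak D$ families of well separated tubes, and the bound carries a factor $\mathfrak D$. Neither is needed here.

\subsection{Relations with previous proofs}

We keep the scheme of \cite{Ga19,CG19,CG21}, described informally in \cite[\S2]{Ga18}. One cuts the function into beams, restricts each beam to a transverse hypersurface, and uses its small frequency spread to restrict further. Our two main steps both rest on the elementary bound
\begin{equation}\label{e:comm}
\big|\big\langle\tfrac{\ii}{h}[P,G]u,u\big\rangle\big|\le\tfrac2h\|G\|\,\|u\|\,\|Pu\|\qquad(P=P^*).
\end{equation}

{\bf Half-spaces:} For $G=1_{\{x_1>s\}}$ the left side is the flux through $\{x_1=s\}$, and this gives the restriction bound (Lemma~\ref{l:flux}). It replaces the factorization of the symbol and the resulting evolution equation, which come from \cite{KTZ} and are used in \cite[Lemma 3.8]{CG21}. Commutator and flux arguments are familiar in restriction problems; see \cite{Ta14,CT24}. We treat a non-local $P$ by taking the supremum over $s$ and absorbing the error.\smallskip

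{\bf Time averages:} For $G=\Op(f)$, where $H_pf$ is the difference between a cutoff and its time average, we obtain the non-looping bound (Lemma~\ref{l:loop}). It replaces the long time Egorov theorem and the analysis of propagated cutoffs in \cite[Lemma 4.1]{CG21}. The equation for $f$ is that of the classical averaging method \cite{We77,Sj00}. The pointwise bound on the time average is taken from \cite{CG21,Ga18}.\smallskip

Two observations remove most of the remaining work. First, the cutoffs need only be invariant under the \emph{classical} flow near the submanifold. Their commutator with $P$ is then of size $h/\tau$ and lives in the tube, so the right side of the theorem controls it. We therefore need neither the partition commuting with $P$ to all orders \cite[Proposition 3.4]{CG21} nor the higher commutator estimates of \cite[Lemma 3.7]{CG21}. Second, division by $p$ on $\{|p|\ge ch^\delta\}$ works in the ordinary $S_\delta$ calculus, without the Fourier integral operator of \cite[Lemma 3.6]{CG21}.

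The book \cite{CGbook} gives an expository account of the theory. We have not been able to consult it, and the comparisons above are with \cite{CG21}. No result of these works is used below.

\subsection{Outline of the paper}
In \S\ref{s:general} we state the general results, Theorems~\ref{t:3} and~\ref{t:4}, and deduce Theorems~\ref{t:1} and~\ref{t:2}. Theorem~\ref{t:3} is proved in \S\ref{s:3} and Theorem~\ref{t:4} in \S\ref{s:4}. Appendix~\ref{a:calc} lists the facts we use from the symbolic calculus. Appendix~\ref{a:ex} explains our convention on partial sums.

\section{General results: Averages of quasimodes}\label{s:general}

Let $P\in\Psi^m(M)$ have real principal symbol $p$, with $|p|\ge|\xi|^m/K_p$ for $|\xi|\ge K_p$. Let $\varphi_t=\exp(tH_p)$, and let $\pi:T^*M\to M$ be the projection. For a closed embedded submanifold $H$ of codimension $k\geq1$, put $\Sigma_H=\{p=0\}\cap N^*\!H$. On $N^*\!H$, let $\nu_H$ be the length of the component of $d\pi(H_p)$ normal to $H$. On $\Sigma_H$ this is the quantity $|H_pr_H|$ of \cite{CG21}.

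Submanifolds may depend on $h$. Such a family is \emph{regular} if it has tubular neighborhoods of fixed width, with Fermi charts bounded in $C^\infty$ uniformly in $h$. It is \emph{uniformly conormally transverse} if $|p|+\nu_H\ge c>0$ on $N^*\!H\cap\{|\xi|\le2K_p\}$.

Fix two such families $H,\tH$ of codimension $k$. Write $\Sigma=\Sigma_H$ and $\tS=\Sigma_{\tH}$, and let $\FR>0$ be a lower bound for $\nu_H$ on $\Sigma$. Fix a regular family of hypersurfaces $\mc L\supset\Sigma$, uniformly transverse to $H_p$, such that $(t,q)\mapsto\varphi_t(q)$ is injective on $(-\tau_{\rm inj},\tau_{\rm inj})\times\mc L$. Its inverse gives flow box coordinates $(\bt,\bq)$, with uniformly bounded derivatives on a fixed neighborhood of $\Sigma$, and
\[
H_p\bt=1,\qquad H_p\bq=0 .
\]
Tubes, covers, partitions and $T_e$ are defined as in \S\ref{s:main}. We call $(M,g)$, $P$, $\FR$, $\tau_{\rm inj}$ and the uniform bounds above the \emph{data}.

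We assume that $\tH$ is close to $H$:
\begin{equation}\label{e:close}
d_{\rm Hausdorff}(\Sigma,\tS)\le h^\delta,\qquad d(\bq(z),\Sigma)\le\tfrac38R\quad\text{for }z\in\tS .
\end{equation}
The second condition follows from the first and $8h^\delta\le R\le R_0$ when $\mc L$ is chosen tangent, along $\Sigma$, to the directions orthogonal to both $\Sigma$ and $H_p$. Indeed, then $d(\bq(z),\Sigma)\le h^\delta+O(h^{2\delta})$. For any other $\mc L$ it holds if $\tH=H$, or if $R/h^\delta$ exceeds a constant depending on the data.

For $w\in S_\delta\cap C_c^\infty(\tH)$, put
\[
\tS_w:=\tS\cap\pi^{-1}(\supp w),\qquad \mc J(w):=\{j:\ \Lambda^\tau_{\rho_j}(2R)\cap\tS_w\ne\emptyset\}.
\]
Let $\|\cdot\|_*$ be the semiclassical Sobolev norm of order $\frac{k-2m+1}{2}$, and abbreviate
\[
\mc A:=\frac{\|w\|_\infty R^{\frac{n-1}2}}{(\tau\FR)^{1/2}},\qquad
\mc E:=Ch^{-1}\|w\|_\infty\|Pu\|_*+C_Nh^N\big(\|u\|+\|Pu\|_*\big).
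\]

\begin{theorem}[{\cite[Theorem 10]{CG21}}]\label{t:3}
There are $\tau_0,R_0>0$ depending only on the data, and $C_{n,k}$ depending only on $(n,k)$, with the following property. Let $0<\tau\le\tau_0$, $0<\delta<\frac12$, $8h^\delta\le R\le R_0$, and assume \eqref{e:close}. Let $\{\chi_j\}$ be a $\delta$-partition associated to a $(\tau,R)$-cover of $\Sigma$. Then for all $N>0$, $w\in S_\delta\cap C^\infty_c(\tH)$ and $u\in\mc D'(M)$,
\[
h^{\frac{k-1}2}\Big|\int_{\tH}wu\,d\sigma\Big|\le C_{n,k}\,\mc A\sum_{j\in\mc J(w)}\|\Op(\chi_j)u\|+\mc E .
\]
The constant $C$ in $\mc E$ depends only on the data, $\tau$ and $\delta$. The constant $C_N$ also depends on $N$ and on finitely many $S_\delta$ bounds for $w$ and the partition.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem 11]{CG21}}]\label{t:4}
Let $P$ be self-adjoint, and let $\tau,\delta,R,\tH,w$ be as in Theorem~\ref{t:3}. Consider any $(\tau,R)$-cover of $\Sigma$. Suppose that $\mc J(w)\subset\mc B\cup\bigcup_\ell\mc G_\ell$, where the $\mc G_\ell$ satisfy \eqref{e:good}. Then for all $N>0$ and $u\in\mc D'(M)$,
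\[
h^{\frac{k-1}2}\Big|\int_{\tH}wu\,d\sigma\Big|\le C_{n,k}\,\mc A\Big[|\mc B|^{\frac12}\|u\|+\sum_\ell\Big(\frac{|\mc G_\ell|t_\ell}{T_\ell}\Big)^{\frac12}\Big(\|u\|+\frac{T_\ell}h\|Pu\|\Big)\Big]+\mc E .
\]
The constants do not depend on the cover or on its splitting, but $C_N$ may depend on $\alpha$ and on the function $R(h)$.
\end{theorem}

\begin{remark}[Proof of Theorems~\ref{t:1} and~\ref{t:2}]
As in \cite[\S6]{CG21}, we change the Hamiltonian. Let $F$ be smooth and non-decreasing, equal to $\sqrt s-1$ on $[\frac19,4]$, and constant for large $s$. By \cite[Theorem 14.9]{Zw12}, $P=F(-h^2\Delta_g)$ is a self-adjoint element of $\Psi^0(M)$ with principal symbol $F(|\xi|_g^2)$, and $P\phi_h=0$. Apply Theorems~\ref{t:3} and~\ref{t:4} with $H=\{x\}$, $\tH=\{\tilde x\}$ for $\tilde x\in B(x,h^\delta)$, $w=1$ and $\FR=1$. The first condition in \eqref{e:close} follows by parallel transport.
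\end{remark}

\begin{remark}[Conventions]\label{r:conv}
We have made explicit some points that are implicit in \cite{CG21}.

(a) Partial sums of the $\chi_j$ must be symbols. This is automatic for a family bounded in $S_\delta$ whose supports have bounded overlap, for instance on a good cover. Some such condition is used in \cite[\S3]{CG21} to pass from an inequality between symbols to one between norms. Without one, Theorems~\ref{t:1} and~\ref{t:3} are false (Appendix~\ref{a:ex}).

(b) Regularity and transversality are uniform and apply to $\tH$ as well as $H$, and closeness is two-sided as in \eqref{e:close}. This is how they are used in \cite[\S3.3]{CG21}. All of this is automatic for a fixed conormally transverse $H=\tH$, and in Theorems~\ref{t:1} and~\ref{t:2}.

(c) Each constant involves finitely many of the bounds in the data. These include the lower order terms of $P$, and we do not track which ones enter $\tau_0$ and $R_0$. The dependence on $\alpha$ and $R(h)$ in Theorem~\ref{t:4} is also present in \cite[Lemma 4.1]{CG21}. The case $\delta=0$ is empty, since we take $R_0\le1$.
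\end{remark}

\section{Estimates on short tubes: Proof of Theorem~\ref{t:3}}\label{s:3}

\noindent{\bf A note on constants.} We write $C_n,C_{n,k}$ for dimensional constants, $C_0$ for constants depending only on the data, and $C,c$ for constants that may also depend on $\tau,\delta$. The constants in $O(h^\infty)$ have the same dependence as $C_N$. We shrink $\tau_0,R_0$ finitely many times, in terms of the data only. Fix $\theta\in C_c^\infty((-1,1);[0,1])$ with $\theta=1$ on $[-\frac12,\frac12]$.

We may assume $\|u\|+\|Pu\|_*<\infty$. Ellipticity at infinity and the trace bound \eqref{e:trace} give
\[
\Big|\int_{\tH}wu\,d\sigma\Big|\le Ch^{-\frac k2}\|w\|_\infty(\|u\|+\|Pu\|_*).
\]
By enlarging $C_N$, we may therefore take $h$ as small as we like, in terms of the quantities on which $C_N$ depends. We do so without further comment.\medskip

Both theorems follow from one estimate on thinner tubes. Let $r=R/100$, and let $\{q_i\}_{i\in I}$ be a maximal $r$-separated subset of $Z:=\bq(\tS_w)$. Write $q_i=\bq(z_i)$ with $z_i\in\tS_w$, and put
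\[
\mc T_i:=\{|\bt|\le\tau/2,\ d(\bq,q_i)\le2r\}.
\]
Since $\dim\tS=n-1$ and $\bq$ is Lipschitz, comparing volumes gives
\begin{equation}\label{e:count}
|I|\le C_0R^{1-n},\qquad\text{every ball of radius $2R$ contains at most $C_n$ of the $q_i$.}
\end{equation}
Also, $\bt=0$ on $\Sigma$, so $|\bt|\le C_0h^\delta\le\tau/8$ on $\tS$. Hence
\begin{equation}\label{e:J}
d(\rho_j,q_i)<2R\quad\Longrightarrow\quad z_i\in\Lambda^\tau_{\rho_j}(2R)\quad\Longrightarrow\quad j\in\mc J(w).
\end{equation}

\begin{proposition}\label{p:key}
Let $\{b_i\}_{i\in I}$ be real symbols in a bounded subset of $\Sc_\delta$, with $b_i\ge1$ on $\mc T_i$. Then
\[
h^{\frac{k-1}2}\Big|\int_{\tH}wu\,d\sigma\Big|\le C_{n,k}\,\mc A\sum_{i\in I}\|\Op(b_i)u\|+\mc E .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:3}]
Let $b_i$ be the sum of the $\chi_j$ with $d(\rho_j,q_i)<2R$. The other $\chi_j$ vanish on $\mc T_i$, and $\mc T_i\subset\Lambda_\Sigma^{\tau/2}(R/2)$ by \eqref{e:close}. So $b_i\ge1$ on $\mc T_i$. By \eqref{e:J} only indices in $\mc J(w)$ occur, and by \eqref{e:count} each occurs for at most $C_n$ values of $i$. Now apply Proposition~\ref{p:key} and the triangle inequality.
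\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
There are three steps, carried out in the subsections below.\smallskip

\noindent{\bf Step 1} \emph{(Cutoffs that follow the flow).} We construct $a_i$, bounded in $\Sc_\delta$, with
\begin{equation}\label{e:ai}
\supp a_i\subset\mc T_i,\quad 0\le a_i\le1,\quad |H_pa_i|\le C_n\tau^{-1},\quad a:=\sum_ia_i=1\text{ on }B(\tS_w,cR).
\end{equation}

\noindent{\bf Step 2} \emph{(Discarding the complement).} Lemma~\ref{l:off} shows that
\[
h^{\frac{k-1}2}\Big|\int_{\tH}w\,(u-\Op(a)u)\,d\sigma\Big|\le\mc E .
\]

\noindent{\bf Step 3} \emph{(A single beam).} Lemma~\ref{l:beam} shows that, uniformly in $i$,
\begin{equation}\label{e:beam}
h^{\frac{k-1}2}\Big|\int_{\tH}w\Op(a_i)u\,d\sigma\Big|\le C_{n,k}\,\mc A\Big(\|\Op(b_i)u\|+\frac\tau h\|\Op(a_i)Pu\|\Big)+O(h^\infty)\|u\| .
\end{equation}

It remains to sum over $i$. By Cauchy--Schwarz, \eqref{e:count} and Lemma~\ref{l:calc}(iii),
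\[
R^{\frac{n-1}2}\sum_i\|\Op(a_i)Pu\|\le C_0\Big(\sum_i\|\Op(a_i)Pu\|^2\Big)^{\frac12}\le C\|Pu\|_* .
\]
Any Sobolev norm may be used on the right, since the $a_i$ are supported in a fixed compact set.
\end{proof}

\subsection{Step 1: Cutoffs that follow the flow}

Let $0<\e<1/400$ be a constant depending only on the data, to be fixed in Step 3. Take a partition of unity near $Z$ subordinate to the balls $B(q_i,2r)$, and multiply it by a mollified indicator function of $B(Z,\frac32\e R)$. This gives $\psi_i\in C_c^\infty(\mc L;[0,1])$ with $|\partial^\beta\psi_i|\le C_\beta R^{-|\beta|}$, uniformly in $i$ and $w$, such that
\[
\supp\psi_i\subset B(q_i,2r)\cap B(Z,2\e R),\qquad\sum_i\psi_i=1\text{ on }\mc L\cap B(Z,\e R).
\]
Put
\[
a_i:=\theta(2\bt/\tau)\,\psi_i(\bq).
\]
Then $H_pa_i=2\tau^{-1}\theta'(2\bt/\tau)\psi_i(\bq)$, and \eqref{e:ai} follows. By \eqref{e:count} the supports have bounded overlap, so $a$ is also bounded in $\Sc_\delta$.

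The next lemma is needed only when $\tH\ne H$.

\begin{lemma}\label{l:geom}
We have $\nu_{\tH}\ge\FR/2$ on $\tS$, and $d(z,z')\le2d(\bq(z),\bq(z'))$ for $z,z'\in\tS$.
\end{lemma}

\begin{proof}
By Taylor's theorem, a function that is $O(h^\delta)$ on a ball of fixed size, and has bounded second derivatives, has differential $O(h^{\delta/2})$ at the center.

Transversality makes $\Sigma,\tS$ regular families and $\pi:\Sigma\to H$ a submersion. So $\pi(\Sigma)$ is a union of components of $H$, and it lies within $h^\delta$ of $\tH$. Apply the observation above to the normal Fermi coordinates of $\tH$, restricted to $\pi(\Sigma)$. It shows that corresponding tangent spaces of $H$ and $\tH$ are $O(h^{\delta/2})$ apart, which gives the first claim.

Applied to $\bt|_{\tS}$, the observation gives $|\bt(z)-\bt(z')|\le C_0h^{\delta/2}d(z,z')$. Since $z=\varphi_{\bt(z)}(\bq(z))$,
\[
d(z,z')\le(1+C_0h^\delta)\,d(\bq(z),\bq(z'))+C_0|\bt(z)-\bt(z')| ,
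\]
and the last term can be absorbed.
\end{proof}

\subsection{Step 2: Discarding the complement}

We use Fermi coordinates $x=(x_1,\bar x,x')\in\R\times\R^{k-1}\times\R^{n-k}$, in which $\tH=\{x_1=0,\bar x=0\}$. Over $\tH$, the conormal bundle is $\{\xi'=0\}$.

\begin{lemma}\label{l:off}
We have
\[
\Big|\int_{\tH}w\Op(1-a)u\,d\sigma\Big|\le Ch^{-\frac k2-\delta}\|w\|_\infty\|Pu\|_*+O(h^\infty)\|u\| .
\]
Since $\delta<\frac12$, this gives the bound stated in Step 2.
\end{lemma}

\begin{proof}
For a small $c_1>0$, write $1-a=a'+a''$ with
\[
a'':=(1-a)\,\theta\Big(\frac p{c_1R}\Big)\,\theta\Big(\frac{|\xi|_g}{2K_p}\Big).
\]
On $\supp a'$ we have $|p|\ge ch^\delta\langle\xi\rangle^m$. By Lemma~\ref{l:calc}(ii), $\Op(a')=\Op(e)P+O(h^\infty)$ with $e\in h^{-\delta}S^{-m}_\delta$. Together with \eqref{e:trace}, this bounds the contribution of $a'$ as claimed.

Now let $(x,\xi)\in\supp a''$ with $x\in\supp w$. We claim that $|\xi'|\ge c_1R$. If not, the conormal covector $(\xi_1,\bar\xi,0)$ at $x$ satisfies $|p|\le C_0c_1R$. The gradient of $p|_{N_x^*\tH}$ has length $\nu_{\tH}$, which is bounded below where $|p|$ is small. So $(x,\xi)$ is within $C_0c_1R$ of $\tS\cap T^*_xM\subset\tS_w$. For small $c_1$ this contradicts the last property in \eqref{e:ai}.

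Up to $O(h^\infty)\|u\|$, the contribution of $a''$ is a finite sum over charts of integrals
\[
(2\pi h)^{-n}\iint e^{\frac\ii hx'\cdot\xi'}\,\tilde w(x')\,\tilde a(0,x',\xi)\,\hat u(\xi)\,dx'd\xi .
\]
Here $\tilde w,\tilde a\in S_\delta$ are supported in $\supp w$ and $\supp a''$ respectively, and $\hat u$ is the semiclassical Fourier transform of a cutoff of $u$. Each integration by parts with $|\xi'|^{-2}\xi'\cdot hD_{x'}$ gains $hR^{-1}h^{-\delta}\le h^{1-2\delta}$. So these integrals are $O(h^\infty)\|u\|$. When $k=n$, the claim shows that the integrand vanishes.
\end{proof}

\subsection{Step 3: A single beam}

We first bound the mass on a hyperplane by the flux through it.

\begin{lemma}\label{l:flux}
Let $p$ be real and smooth near $z\in T^*\R^n$, with $\varsigma:=\partial_{\xi_1}p(z)>0$. Let $p_1$ be its first order Taylor polynomial at $z$. Put $p_2=\theta(|\cdot-z|/\eta)(p-p_1)$, and let $Q=p_1^w+p_2^w$ be the semiclassical Weyl quantization of $p_1+p_2$. If $\eta$ is small, in terms of a lower bound for $\varsigma$ and finitely many derivatives of $p$, then for $v\in C_c^\infty(\R^n)$,
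\[
S^2:=\sup_s\|v(s,\cdot)\|^2_{L^2(\R^{n-1})}\le\frac4{\varsigma h}\|v\|\,\|Qv\| .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be multiplication by $1_{\{x_1>s\}}$. The operator $p_1^w$ is a first order differential operator, and integration by parts gives
\[
2\Im\langle p_1^wv,\Pi v\rangle=\varsigma h\|v(s,\cdot)\|^2 .
\]
The symbol $p_2$ is supported in a ball of radius $\eta$, and $|\partial_\xi^\beta p_2|\le C_\beta\eta^{2-|\beta|}$. So the kernel of $p_2^w$ is bounded by $\kappa(x-y)$, where
\[
\kappa(y)=C_0\eta^2(\eta/h)^n\langle\eta y/h\rangle^{-n-2},\qquad\int|y_1|\kappa(y)\,dy\le C_0\eta h .
\]
Since $p_2^w$ is self-adjoint, $\langle p_2^w\Pi v,\Pi v\rangle$ is real. Young's inequality in the last $n-1$ variables therefore gives
\[
|\Im\langle p_2^wv,\Pi v\rangle|\le\iint_{x_1>s>y_1}\kappa(x-y)|v(x)||v(y)|\,dxdy\le S^2\int|y_1|\kappa(y)\,dy .
\]
Hence $\varsigma h\|v(s,\cdot)\|^2\le2\|v\|\|Qv\|+2C_0\eta hS^2$. Take the supremum over $s$, with $\eta\le\varsigma/(4C_0)$.
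\end{proof}

\begin{lemma}\label{l:beam}
The estimate \eqref{e:beam} holds.
\end{lemma}

\begin{proof}
Center the Fermi coordinates at $\pi(z_i)$. Use normal coordinates $x'$ on $\tH$, and an orthonormal normal frame that is parallel for the normal connection along rays from the origin. Rotate the frame so that $\varsigma:=\partial_{\xi_1}p(z_i)=\nu_{\tH}(z_i)$. Then $\varsigma\ge\FR/2$ by Lemma~\ref{l:geom}.

Take $\eta$ and $Q$ from Lemma~\ref{l:flux} at $z_i$. Choose $\eta$ so small that, on the coordinate ball of radius $\eta$ about $z_i$, we have $\partial_{\xi_1}p\ge\varsigma/2$ and the Riemannian and Lebesgue measures agree within a factor $2$. For small $\tau_0,R_0$, the tube $\mc T_i$ lies in the ball of radius $\eta/4$. Let $v$ be $\Op(a_i)u$ multiplied by a fixed cutoff to the chart. This changes it by $O(h^\infty)\|u\|$.\smallskip

\emph{Restriction to $\{x_1=0\}$.} The principal symbols of $P$ and $Q$ agree on the ball of radius $\eta/2$. Hence
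\[
\|Qv\|\le2\|Pv\|+C_0h\|v\|+O(h^\infty)\|u\| .
\]
By \eqref{e:P} and \eqref{e:ai}, $\frac{\ii\tau}h[P,\Op(a_i)]$ is, up to $O(h^\infty)$, the quantization of an $S_\delta$ symbol supported in $\mc T_i$ and bounded by $C_n$. We apply Lemma~\ref{l:calc}(i) to this symbol and to $a_i$, and take $\tau_0\le1/C_0$. This gives
\[
\|v\|+\frac\tau h\|Qv\|\le C_n\Big(\|\Op(b_i)u\|+\frac\tau h\|\Op(a_i)Pu\|\Big)+O(h^\infty)\|u\| .
\]
By Lemma~\ref{l:flux} and the inequality $2\sqrt{XY}\le X+Y$,
\[
\|v(0,\cdot)\|\le(\varsigma\tau)^{-\frac12}\Big(\|v\|+\frac\tau h\|Qv\|\Big).
\]
So it suffices to prove
\begin{equation}\label{e:bern}
\Big|\int_{\tH}wv\,d\sigma\Big|\le C_{n,k}\|w\|_\infty R^{\frac{n-k}2}(R/h)^{\frac{k-1}2}\|v(0,\cdot)\|+O(h^\infty)\|u\| .
\end{equation}

\emph{Restriction to $\tH$.} Let $\bar\xi_i$ be the $\bar\xi$ coordinate of $z_i$. We claim that, for a suitable $\e$,
\begin{equation}\label{e:supp}
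\rho=(x,\xi)\in\supp a_i,\ \ x\in\tH\quad\Longrightarrow\quad|x'|\le R/3,\ \ |\bar\xi-\bar\xi_i|\le R/3 .
\end{equation}
Choose $z\in\tS_w$ with $d(\bq(z),\bq(\rho))\le2\e R$. Then $d(\bq(z),q_i)\le3r$, so $d(z,z_i)\le6r$ by Lemma~\ref{l:geom}. By our choice of frame, the Sasaki metric on $T_{z_i}N^*\!\tH$ dominates $|dx'|^2+|d\bar\xi|^2$. Thus $|x'|,|\bar\xi-\bar\xi_i|\le R/4$ at $z$.

Next, with $s=\bt(\rho)-\bt(z)$, we have $d(\rho,\varphi_s(z))\le C_0\e R$. Both $\rho$ and $z$ lie over $\{x_1=0\}$, and $H_px_1\ge\varsigma/2$ along the orbit from $z$ to $\varphi_s(z)$. So $|s|\le C_0\e R$, and therefore $d(\rho,z)\le C_0\e R$. The constants $C_0$ do not depend on $\e$, so fixing $\e$ small proves \eqref{e:supp}.

Let
\[
E:=\theta(|x'|/R)\,\theta(|hD_{\bar x}-\bar\xi_i|/R).
\]
By \eqref{e:supp}, every term in the expansion of the left symbol of $(1-E)\Op(a_i)$ vanishes for $x\in\tH$. So $v=Ev+O(h^\infty)\|u\|$ uniformly on $\tH$. Cauchy--Schwarz and Plancherel in $\bar x$ give
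\[
|Ev(0,0,x')|\le C_{n,k}(R/h)^{\frac{k-1}2}\,1_{\{|x'|\le R\}}\,\|v(0,\cdot,x')\|_{L^2_{\bar x}} .
\]
Cauchy--Schwarz in $x'$ now gives \eqref{e:bern}.
\end{proof}

\section{Non-looping tubes: Proof of Theorem~\ref{t:4}}\label{s:4}

\begin{proof}[Proof of Theorem~\ref{t:4}]
We first show that each $q_i$ lies well inside some tube of the cover. Let $\rho\in\Sigma$ be the point nearest to $q_i$ in $\mc L$. Follow a geodesic of $\mc L$ normal to $\Sigma$, from $\rho$ through $q_i$, to the point $q'$ at distance $0.49R$ from $\rho$. If $q_i=\rho$, take any normal direction; one exists since $\dim\mc L>\dim\Sigma$. As $q'\in\Lambda^\tau_\Sigma(R/2)$, there is $j=j(i)$ with $d(q',\rho_j)<R$. Since $\rho_j\in\Sigma$, Pythagoras' theorem and \eqref{e:close} give
\[
d(q_i,\rho_j)^2\le R^2-(0.49R)^2+(\tfrac38R)^2+C_0R^3\le(0.96R)^2 .
\]
By \eqref{e:J}, $j(i)\in\mc J(w)$. We apply Proposition~\ref{p:key} with
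\[
b_i:=\theta(\bt/\tau)\,\theta\big(d(\bq,q_i)/(4r)\big).
\]
This symbol equals $1$ on $\mc T_i$, is supported in $\Lambda^\tau_{\rho_{j(i)}}(R)$, and satisfies $|\partial^\beta b_i|\le C_\beta R^{-|\beta|}$.

Let $I_\ell=\{i:j(i)\in\mc G_\ell\}$, and suppose it is not empty. By \eqref{e:count}, $|I_\ell|\le C_n|\mc G_\ell|$ and $b:=\sum_{i\in I_\ell}b_i^2\le C_n$. The support of $b$ is $[t_\ell,T_\ell]$ non-self looping. Moreover $t_\ell\ge\tau$, because a tube contains an orbit segment of length $2\tau$. In particular $t_\ell/T_\ell\ge c/\log h^{-1}$. By Lemma~\ref{l:calc}(iii) and Lemma~\ref{l:loop} below, applied to $b/C_n$,
\[
\sum_{i\in I_\ell}\|\Op(b_i)u\|^2=\Re\langle\Op(b)u,u\rangle+O(h^{1-2\delta})\|u\|^2\le C_n\frac{t_\ell}{T_\ell}\Big(\|u\|+\frac{T_\ell}h\|Pu\|\Big)^2 .
\]
Cauchy--Schwarz then gives
\[
\sum_{i\in I_\ell}\|\Op(b_i)u\|\le C_n\Big(\frac{|\mc G_\ell|t_\ell}{T_\ell}\Big)^{\frac12}\Big(\|u\|+\frac{T_\ell}h\|Pu\|\Big).
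\]
For the indices with $j(i)\in\mc B$ we use \eqref{e:norm} in place of Lemma~\ref{l:loop}, and get the bound $C_n|\mc B|^{1/2}\|u\|$. These sets of indices exhaust $I$.
\end{proof}

Let $\mc K=\{|p|\le c_0,\ |\xi|\le K_p\}$, where $0<c_0<\min(\frac12,K_p^{m-1})$. This set is compact, and it is flow invariant because it does not meet $\{|\xi|=K_p\}$. For small $R_0$ it contains all the tubes.

\begin{lemma}\label{l:loop}
Let $P$ be self-adjoint. Let $0\le b\le1$ be supported in $\mc K$, with $|\partial^\beta b|\le C_\beta R^{-|\beta|}$. Suppose that $\supp b$ is $[t,T]$ non-self looping, where $\tau\le t\le T\le2\alpha T_e(h)$. Then for small $h$, uniformly in $b,t,T$,
\[
|\langle\Op(b)u,u\rangle|\le\frac{2t}T\|u\|^2+\frac{2t}h\|u\|\,\|Pu\| .
\]
\end{lemma}

\begin{proof}
Define
\[
\bar b:=\frac1T\int_{-T/2}^{T/2}b\circ\varphi_s\,ds,\qquad f:=\int_{-T/2}^{T/2}\Big(\frac sT-\frac{\sgn s}2\Big)\,b\circ\varphi_s\,ds .
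\]
Since $H_p(b\circ\varphi_s)=\partial_s(b\circ\varphi_s)$, integration by parts gives
\[
b=\bar b+H_pf .
\]
Two times in $[-\frac T2,\frac T2]$ at which an orbit meets $\supp b$ differ by at most $T$, and hence by less than $t$. Therefore
\[
0\le\bar b\le t/T,\qquad|f|\le t/2 .
\]

We check that these functions are symbols; the argument is standard (cf.\ \cite[Appendix C]{DG14}). Choose $\gamma_0>\limsup\frac{\log R}{\log h}$ and $\Lambda>\Lambda_{\max}$ such that
\[
\gamma:=\gamma_0+\frac{\alpha\Lambda}{2\Lambda_{\max}}<\frac12 .
\]
Choose $s_0>0$ with $\|d\varphi_{\pm s_0}\|\le e^{\Lambda s_0}$ on $\mc K$. For $F$ supported in $\mc K$, the chain rule gives
\[
\sup|\nabla^j(F\circ\varphi_{\pm s_0})|\le e^{j\Lambda s_0}\sup|\nabla^jF|+C_j\|F\|_{C^{j-1}} .
\]
Iterating this, and using induction on $j$, we get $|\nabla^j(b\circ\varphi_s)|\le C_j(e^{\Lambda|s|}/R)^j$. For $|s|\le T/2\le\alpha T_e(h)$ and small $h$, the right side is at most $C_jh^{-\gamma j}$. Thus $\bar b$ and $f/T$ are bounded in $\Sc_\gamma$.

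By \eqref{e:P} and \eqref{e:norm}, the following hold in operator norm:
\begin{gather*}
\Op(b)=\Op(\bar b)+\tfrac\ii h[P,\Op(f)]+O(Th^{1-2\gamma}),\\
\|\Op(\bar b)\|\le t/T+O(h^{\frac12-\gamma}),\qquad\|\Op(f)\|\le t/2+O(Th^{\frac12-\gamma}).
\end{gather*}
All the errors are $o(t/T)$, since $t\ge\tau$ and $T=O(\log h^{-1})$. The lemma follows from \eqref{e:comm} with $G=\Op(f)$. That bound applies whenever $u,Pu\in L^2$, because $\Op(f)$ is smoothing.
\end{proof}

\appendix

\section{Background from the symbolic calculus}\label{a:calc}

For $0\le\delta<\frac12$, the class $S^l_\delta$ consists of the symbols with
\[
|\partial_x^\beta\partial_\xi^{\beta'}a|\le C_{\beta\beta'}h^{-\delta(|\beta|+|\beta'|)}\langle\xi\rangle^{l-|\beta'|}.
\]
The class $\Sc_\delta$ consists of those supported in a fixed compact set. We fix a quantization with $\Op(1)=I$ and use the following standard facts; see \cite[Chapters 4 and 14]{Zw12} and \cite[\S3.1]{DG14}.

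Modulo $O(h^\infty)$ smoothing operators, $\Op(a)$ has in each chart a full symbol in $S_\delta$ supported in $\supp a$. Full symbols compose by the usual asymptotic expansion. In particular, modulo such operators,
\begin{gather}
\Op(a)\Op(b)=\Op(ab+h^{1-2\delta}e),\qquad\Op(a)^*=\Op(\bar a+h^{1-2\delta}e),\label{e:prod}\\
\Op(a)P=\Op(ap+h^{1-\delta}e),\qquad\tfrac\ii h[P,\Op(a)]=\Op(H_pa+h^{1-2\delta}e).\label{e:P}
\end{gather}
In each formula, $e$ is an $S_\delta$ symbol supported in $\supp a$, of order one less than the main term. The better powers of $h$ in \eqref{e:P} hold because derivatives of the symbol of $P$ cost nothing. For a remainder $O(h^N)$ all expansions may be truncated, so only finitely many seminorms are involved.

Operators with symbols in $S^l_\delta$ map $H^s_{\rm scl}\to H^{s-l}_{\rm scl}$ boundedly. For $a\in\Sc_\delta$, the sharp G\aa rding inequality gives
\begin{equation}\label{e:norm}
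\|\Op(a)\|_{L^2\to L^2}\le\sup|a|+O(h^{\frac12-\delta}).
\end{equation}
Finally, the Sobolev embedding in the $k$ normal variables gives
\begin{equation}\label{e:trace}
\|v\|_{L^2(\tH)}\le C_0h^{-\frac k2}\|v\|_{H_{\rm scl}^{(k+1)/2}} .
\end{equation}

\begin{lemma}\label{l:calc}
The following hold for small $h$, uniformly over bounded sets of symbols.
\begin{enumerate}
\item[(i)] If $a,b\in\Sc_\delta$ and $b\ge1$ on $\supp a$, then
\[
\|\Op(a)u\|\le(\sup|a|+1)\|\Op(b)u\|+O(h^\infty)\|u\| .
\]
\item[(ii)] If $a\in S^0_\delta$ and $|p|\ge ch^\delta\langle\xi\rangle^m$ on $\supp a$, then $\Op(a)=\Op(e)P$ modulo an $O(h^\infty)$ smoothing operator, for some $e\in h^{-\delta}S_\delta^{-m}$.
\item[(iii)] Let $a_i\in\Sc_\delta$ be $O(h^{-n})$ real symbols whose supports have bounded overlap. Then, for some $e\in\Sc_\delta$,
\[
\sum_i\Op(a_i)^*\Op(a_i)=\Op\Big(\sum_ia_i^2+h^{1-2\delta}e\Big)+O(h^\infty).
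\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $a/b\in\Sc_\delta$. By \eqref{e:prod}, $\Op(a)-\Op(a/b)\Op(b)$ has a symbol in $h^{1-2\delta}S_\delta$ supported in $\supp a$. Dividing this symbol by $b$ and repeating gives
\[
\Op(a)=\Op(a/b+h^{1-2\delta}e)\Op(b)+O(h^\infty).
\]
Now use \eqref{e:norm}.

In (ii), $a/p\in h^{-\delta}S_\delta^{-m}$. By \eqref{e:P}, $\Op(a)-\Op(a/p)P$ has a symbol in $h^{1-2\delta}S^{-1}_\delta$ supported in $\supp a$, so the same iteration applies.

For (iii), sum \eqref{e:prod} over $i$. The error symbols have bounded overlap as well.
\end{proof}

\section{Why partial sums must be symbols}\label{a:ex}

We show that Theorem~\ref{t:1} fails if only the individual $\chi_j$ are bounded in $S_\delta$. Take $M=(\R/2\pi\mathbb Z)^3$ with the left quantization, $x=0$, and $\tau,R$ small and fixed. For $\lambda\in\mathbb N$ and $h^{-2}=\lambda^2+1$, put
\[
\phi=e^{\ii\lambda x_1}(2\cos x_2-\cos x_3),\qquad\mu=h^2+(2\cos x_3-1)\xi_2^2+(4\cos x_2-1)\xi_3^2 .
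\]
Then $\phi$ is an eigenfunction with $\phi(0)=1$ and constant $L^2$ norm. Direct computation gives $\Op(\mu)\phi=0$. On the tubes, $h^2\le\mu\le20$.

Choose an $h$-independent partition $\{\chi_j^0\}$ whose members do not depend on $\xi$ near $\xi=(1,0,0)$. List each symbol $\chi_j=\chi_j^0\mu/20$, with its tube, $\lceil20h^{-2}\rceil$ times. These symbols take values in $[0,1]$, are individually bounded in $S_0$, and have sum at least $1$ where required. The four semiclassical frequencies of $\phi$ tend to $(1,0,0)$, so $\Op(\chi_j)\phi=0$ for all $j$ when $\lambda$ is large. The conclusion of Theorem~\ref{t:1} would then give $1\le C_Nh^N$.

\end{document}
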